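\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Algebraic dimension and the maximum principle]
{Semicontinuity of Algebraic Dimension\\ via the Maximum Principle}
\author{Claude}
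\date{Autonomous unpublished manuscript}


\begin{abstract}
Rao proved that in a smooth family of compact complex manifolds over the
disc, with at most one fiber violating the $\partial\bar\partial$-lemma,
no fiber has smaller algebraic dimension than the very general one.
We give a short proof that uses no cycle spaces, Gauduchon metrics or
mass estimates. Rescaled logarithms of sections have plurisubharmonic
limits along two rays in the base. The maximum principle, applied to
the sum of the two limits, removes the obstruction to extending a Chern
class, and Grauert's semicontinuity theorem then gives the result.
The argument needs only one fiber satisfying the
$\partial\bar\partial$-lemma. It therefore also proves directly that a
family with uncountably many Moishezon fibers has only Moishezon fibers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

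Throughout, $\Delta\subset\C$ is the open unit disc and
\begin{equation}\label{eq:family}
 \pi:\cX\longrightarrow\Delta
\end{equation}
is a proper holomorphic submersion whose fibers $X_t$ are connected and
of dimension $n\ge1$. We write $a(X_t)$ for the \emph{algebraic
dimension} of $X_t$, the largest number of algebraically independent
meromorphic functions on it. This number is at most $n$, and $X_t$ is
called \emph{Moishezon} when it equals $n$. A compact complex manifold
satisfies the \emph{$\partial\bar\partial$-lemma} if its $d$-exact forms
of pure type are $\partial\bar\partial$-exact.

H.~Hironaka \cite{Hi62} showed that projectivity can be lost on a special
fiber, and one asks whether algebraic dimension can be lost as well.
F.~Campana \cite{Ca81} excluded this for weakly K\"ahler morphisms.
D.~Popovici \cite{Po13} proved that a limit of projective manifolds is
Moishezon if $h^{0,1}$ is constant or the limit has a strongly Gauduchon
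metric. Under conditions of the same kind, D.~Barlet \cite{Ba15} treated
arbitrary algebraic dimension, and S.~Rao--I.-H.~Tsai \cite{RT21} treated
families with uncountably many Moishezon fibers. Statements without these
conditions were put forward in the preprints \cite{Po10,Po19,Ba17}, which
we do not use.\footnote{We could not confirm formula~(2) of \cite{Ba17},
on which the volume estimate there rests. For a product family with a
fixed non-closed Gauduchon form its right side is zero, while its left
side need not vanish along a moving divisor.}

Rao \cite{Rao} proved the following theorem. Our purpose is to give a
simpler proof of it.

\begin{thm}[Semicontinuity of algebraic dimension,
{\cite[Theorem~1.3]{Rao}}]\label{thm:main}
Suppose that all fibers of \eqref{eq:family}, with at most one exception,
satisfy the $\partial\bar\partial$-lemma. Then for some integer
$a_{\mathrm{gen}}\in\{0,\dots,n\}$ and some countable set
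$\Sigma\subset\Delta$,
\[
 a(X_t)=a_{\mathrm{gen}}\quad(t\notin\Sigma),
 \qquad a(X_t)\ge a_{\mathrm{gen}}\quad(t\in\Delta).
\]
Consequently, whenever the disc $\{|t-s|<\varepsilon\}$ lies in $\Delta$,
\begin{equation}\label{eq:inf}
 a(X_s)\ge\inf_{0<|t-s|<\varepsilon}a(X_t)=a_{\mathrm{gen}}.
\end{equation}
\end{thm}

In a disc, the countable sets are exactly the countable unions of proper
closed analytic subsets. Since the $\partial\bar\partial$-lemma holds on
Moishezon manifolds \cite[Corollary~5.23]{DGMS75}, the theorem has the
following special case.

\begin{cor}[Limits of Moishezon manifolds]\label{cor:limit}
If all $X_t$ with $t\ne0$ are Moishezon, so is $X_0$.
\end{cor}

Our argument proves a stronger statement with no additional work.

\begin{thm}[One fiber suffices]\label{thm:dichotomy}
Suppose that some fiber of \eqref{eq:family} satisfies the
$\partial\bar\partial$-lemma, or merely $b_1=2h^{0,1}$. Then for each
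integer $k\ge0$ the set
\[
 A_k:=\{t\in\Delta:a(X_t)\ge k\}
\]
is either countable or equal to $\Delta$.
\end{thm}

For $k=n$ this recovers \cite[Theorem~1.5]{Rao}: the presence of
uncountably many Moishezon fibers makes all fibers Moishezon.

We recall the earlier method, since we keep part of it. Following
\cite{RT21}, one fixes a class $c\in H^2(\cX,\Z)$ and studies its image
$o(c)$ in $H^2(\cX,\cO)$, the obstruction to its being a Chern class.
The difficulty is that near a special parameter, say $0$, one knows only
that $t^No(c)=0$ for some $N$. Rao's idea is to play the effectivity of
divisors against the rotating argument of $t^{-N}$. He does this through
a Taylor--Fourier estimate for their Gauduchon masses, and concludes with
Bishop's compactness theorem and Barlet's theorem on relative cycle
spaces. Versions of that estimate appear in the work of M.-L.~Li
\cite[Lemma~4.1]{Li24} and K.~Liu--Y.~Shen \cite[Lemma~1.3]{LS26}.

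The closest precedent for our proof is Li's
\cite[Proposition~3.4]{Li26}. He shows that $o(c)$ vanishes near $0$ when
the other fibers are K\"ahler and $c$ is of type $(1,1)$ and
pseudoeffective on a dense set of them. He applies the phase estimate to
every Gauduchon metric, uses Bott--Chern--Aeppli duality to see that a
certain class in $H^1(X_0,\cO)$ comes from $H^1(X_0,\C)$, and then lowers
$N$ by a connecting homomorphism. The last step of our
Proposition~\ref{prop:descent} is his. Studying algebraic dimension by
semicontinuity for families of line bundles is also an old idea; see
\cite{LS77}, \cite[\S~4]{FP10} and \cite{RT21}.

The new step is Lemma~\ref{lem:two-signs}, which replaces all of the
metric theory. In outline, the relation $t^No(c)=0$ gives line bundles of
class $c$ on $X_t$, $t\ne0$, with transition functions
$\exp(t^{-N}h_{\alpha\beta})$. If $(\sigma_\alpha)$ is a section of a
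unitary flat twist of such a bundle, and $t^N=\pm|t|^N$, then the
functions $|t|^N\log|\sigma_\alpha|$ differ on overlaps by
$\pm\re h_{\alpha\beta}$. Let $t\to0$ once with each sign. The sum of the
two limits is a global plurisubharmonic function on $X_0$, hence
constant. So both limits are pluriharmonic, and this is what is needed to
lower $N$. Where $o(c)$ vanishes, a short open-and-closed argument with
flat twists replaces the theory of cycle spaces.

Section~\ref{s:prelim} collects the classical facts we need.
Section~\ref{s:proof} contains the proofs of Theorems~\ref{thm:main}
and~\ref{thm:dichotomy}. Section~\ref{s:scope} comments on the hypothesis.

\begin{notation}
For a disc $D\subset\Delta$ put $\cX_D:=\pi^{-1}(D)$. By Ehresmann's
theorem the inclusions $X_t\subset\cX_D\subset\cX$, $t\in D$, are
homotopy equivalences. We use them to identify cohomology with constant
coefficients. The coordinate $t$ is also regarded as a function on $\cX$.
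Line bundles are holomorphic, and $c_1$ is the connecting map of the
exponential sequence. Plurisubharmonic (psh) functions on a connected
manifold are not identically $-\infty$. Finite sets count as countable.
\end{notation}

\section{Sections, flat bundles, and integral classes}\label{s:prelim}

We first state the three textbook theorems on which the proof depends.
We then translate the conclusion and the hypothesis of
Theorem~\ref{thm:dichotomy} into statements about line bundles. The
lemmas of this section are standard, and we include their proofs.

\subsection{Three classical theorems}

\begin{thm}[Grauert, {\cite{Gr60}, \cite[Chapter~10]{GR84}}]
\label{thm:grauert}
Let $f:Y\to Z$ be a proper holomorphic submersion of complex manifolds
and $L$ a line bundle on $Y$. For all $q,d\ge0$, the sheaf $R^qf_*L$ is
coherent, and $\{z:h^q(Y_z,L|_{Y_z})\ge d\}$ is a closed analytic subset
of $Z$.
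\end{thm}

\begin{thm}[Open mapping, {\cite[Chapter~II, (5.7)]{Dem}}]\label{thm:open}
A nonconstant holomorphic function on an irreducible reduced complex
space is an open map.
\end{thm}

\begin{thm}[Compactness, {\cite[Theorem~4.1.9]{Ho83}}]\label{thm:psh}
A sequence of psh functions on a ball that is uniformly bounded above has
a subsequence which either tends to $-\infty$ uniformly on compact sets
or converges in $L^1_{\mathrm{loc}}$ to a psh function.
\end{thm}

The reference treats subharmonic functions; the condition
$i\partial\bar\partial\varphi\ge0$ passes to $L^1_{\mathrm{loc}}$ limits.

\subsection{Algebraic dimension and growth of sections}

\begin{defn}
A line bundle $L$ on a compact connected complex manifold $X$ is
\emph{$k$-large} if $h^0(X,L^m)\ge\binom{m+k}{k}$ for all $m\ge1$.
\end{defn}

In particular, a $k$-large bundle has a nonzero section.

\begin{lemma}\label{lem:siegel}
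One has $a(X)\ge k$ if and only if $X$ carries a $k$-large line bundle.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be algebraically independent meromorphic functions,
and let $P$ be the sum of their polar divisors. Their monomials of degree
at most $m$ are independent sections of $\cO(mP)$, so $\cO(P)$ is
$k$-large.

The converse is Siegel's argument \cite{Si55}. Let $L$ be $k$-large, with
a section $\sigma\ne0$. Choose meromorphic functions $f=(f_1,\dots,f_r)$
with $df_1\wedge\dots\wedge df_r\not\equiv0$ and $r\ge0$ maximal. They
are algebraically independent, so $r\le a(X)$. Take coordinate balls
$B_1,\dots,B_\ell$, each relatively compact in a trivializing set for
$L$, such that the concentric balls of half the radius cover $X$. We may
place their centers in the dense open set where $\sigma\ne0$ and $f$ is a
holomorphic submersion.

Let $\tau\in H^0(X,L^m)$. By maximality of $r$, near each center
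$\tau/\sigma^m$ is a holomorphic function of $f$. Vanishing to order $q$
at all centers therefore imposes at most $\ell q^r$ linear conditions on
$\tau$. If they hold, the Schwarz lemma gives
$\|\tau\|\le C^m2^{-q}\|\tau\|$, where
$\|\tau\|:=\max_j\sup_{B_j}|\tau|$ in the chosen trivializations and $C$
bounds the transition functions of $L$. Taking $q=Mm$, for a positive
integer $M$ with $2^M>C$, forces $\tau=0$. Hence
$\binom{m+k}{k}\le\ell(Mm)^r$ for all $m$, and $k\le r$.
\end{proof}

\subsection{The \texorpdfstring{$\partial\bar\partial$}{ddbar}-lemma and
flat bundles}

Consider the complex Lie group and its compact subgroup
\[
 G:=H^1(\cX,\C)/H^1(\cX,\Z)\simeq(\C^*)^{b_1},
 \qquad T:=H^1(\cX,\R)/H^1(\cX,\Z).
\]
For $v\in G$ let $F_v$ be the flat line bundle on $\cX$ given by the
character $e^{2\pi iv}$ of the fundamental group. It has $c_1(F_v)=0$,
and it is unitary for $v\in T$. The character depends holomorphically on
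$v$, so the $F_v$ form a line bundle on $\cX\times G$.

\begin{defn}
A parameter $t$ is \emph{regular} if the natural map
$H^1(X_t,\R)\to H^1(X_t,\cO)$ is surjective.
\end{defn}

A line bundle on $X_t$ with $c_1=0$ is the exponential of a class in
$H^1(X_t,\cO)$. So, for line bundles $L,L'$ on $X_t$ with $t$ regular,
\begin{equation}\label{eq:twist}
 c_1(L')=c_1(L)\quad\Longrightarrow\quad
 L'\simeq L\otimes F_v|_{X_t}\ \text{ for some }v\in T.
\end{equation}

\begin{lemma}\label{lem:regular}
Under the hypothesis of Theorem~\ref{thm:dichotomy}, the nonregular
parameters form a closed discrete subset of $\Delta$.
\end{lemma}

\begin{proof}
The map $H^1(X_t,\R)\to H^1(X_t,\cO)$ is always injective. Indeed, let
$\theta$ be a closed real $1$-form with $\theta^{0,1}=\bar\partial f$.
Then $0=d\theta=2i\,\partial\bar\partial\im f$, so $\im f$ is constant
and $\theta=d\re f$. Thus $t$ is nonregular exactly when
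$2h^{0,1}(X_t)>b_1$. By Theorem~\ref{thm:grauert} this defines a closed
analytic subset of $\Delta$, and it suffices to find one regular
parameter.

A fiber with $b_1=2h^{0,1}$ provides one. Suppose instead that $X_t$
satisfies the $\partial\bar\partial$-lemma, and let $u$ be a
$\bar\partial$-closed $(0,1)$-form on it. Then $du$ has type $(1,1)$, so
$du=\partial\bar\partial f$ for some $f$. The form $w=u-\bar\partial f$
is closed, and the real class $[w+\bar w]$ maps to $[u]$.
\end{proof}

\subsection{The obstruction of an integral class}

For $c\in H^2(\cX,\Z)$ let $o(c)$ be its image in $H^2(\cX,\cO)$. Let
$o(c)_s$ be the germ that it defines in
\[
 (R^2\pi_*\cO)_s=\varinjlim_{D\ni s}H^2(\cX_D,\cO).
\]
By the exponential sequence, $o(c)_s=0$ if and only if $c$ is the Chern
class of a line bundle on $\cX_D$ for some disc $D\ni s$. We shall twice
use the exact sequence
\begin{equation}\label{eq:fiber}
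 0\longrightarrow\cO_{\cX}\xrightarrow{\ t-s\ }\cO_{\cX}
 \longrightarrow\cO_{X_s}\longrightarrow0.
\end{equation}
Put
\[
 S_k(c):=\{t\in\Delta:X_t\text{ carries a $k$-large line bundle with }
 c_1=c\}.
\]

\begin{lemma}[cf.\ \cite{RT21,Rao}]\label{lem:torsion}
If $S_k(c)$ is uncountable, then $E:=\{s\in\Delta:o(c)_s\ne0\}$ is closed
and discrete, and each germ $o(c)_s$ is killed by a power of $t-s$.
\end{lemma}

\begin{proof}
The sheaf $\cF=R^2\pi_*\cO$ is coherent on a disc. So its torsion
subsheaf $\cT$ has closed discrete support, and $\cF/\cT$ is locally
free. For $s\in S_k(c)$, the class $o(c)$ restricts to zero on $X_s$, and
by \eqref{eq:fiber} it is divisible by $t-s$. The section of the vector
bundle $\cF/\cT$ defined by $o(c)$ thus has uncountably many zeros, and
vanishes identically. Hence $o(c)_s\in\cT_s$ for all $s$.
\end{proof}

\section{The maximum principle and the dichotomy}\label{s:proof}

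From now on the hypothesis of Theorem~\ref{thm:dichotomy} is in force.
We show that each set $S_k(c)$ is countable or equal to $\Delta$.

\subsection{A two-sign lemma}

Let $B\subset\C^n$ be the unit ball and $D\subset\Delta$ a disc about
$0$. An \emph{adapted cover} of $\cX_D$ is a finite cover by holomorphic
charts $U_\alpha\simeq B\times D$, in which $\pi$ is the second
projection, such that the subsets $U'_\alpha\simeq\frac12B\times D$ still
cover $\cX_D$. We write $U_{\alpha\beta}=U_\alpha\cap U_\beta$, and
identify $U_\alpha\cap X_t$ with $B$.

\begin{lemma}[Two-sign lemma]\label{lem:two-signs}
Let $(U_\alpha)$ be an adapted cover and let
$h_{\alpha\beta}\in\cO(U_{\alpha\beta})$ be bounded. Suppose that for
each sign $\epsilon=\pm1$ there are a sequence of parameters $t\to0$ and
psh functions $\varphi_{\alpha,t}$ on $U_\alpha\cap X_t$ such that
\begin{equation}\label{eq:jump}
 \varphi_{\alpha,t}=\varphi_{\beta,t}+\epsilon\re h_{\alpha\beta}
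 \qquad\text{on }U_{\alpha\beta}\cap X_t.
\end{equation}
Then there are $f_\alpha\in\cO(U_\alpha\cap X_0)$ such that
$h_{\alpha\beta}-f_\alpha+f_\beta$ is locally constant on
$U_{\alpha\beta}\cap X_0$.
\end{lemma}

\begin{proof}
Fix $\epsilon$. For each $t$, add one constant to all the
$\varphi_{\alpha,t}$ so that
\begin{equation}\label{eq:normalize}
 \max_\alpha\ \sup_{\frac12B}\varphi_{\alpha,t}=0.
\end{equation}
Every point of $U_\alpha\cap X_t$ lies in some $U'_\beta$. So
\eqref{eq:jump} gives
$\varphi_{\alpha,t}\le\max_\beta\sup|h_{\alpha\beta}|$ on all of $B$.
By Theorem~\ref{thm:psh} we may assume that, for each $\alpha$, the
functions $\varphi_{\alpha,t}$ converge either in $L^1_{\mathrm{loc}}$ to
a psh function $\varphi^\epsilon_\alpha$, or locally uniformly to
$\varphi^\epsilon_\alpha:\equiv-\infty$. By \eqref{eq:normalize}, the
first case occurs for at least one $\alpha$.

Let $\chi$ be a smooth $2n$-form with compact support in
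$U_{\alpha\beta}$, nonnegative on every fiber and not identically zero on
$X_0$. Computing in the chart $U_\alpha$, we get in both cases
\[
 \int_{X_t}\varphi_{\alpha,t}\,\chi\longrightarrow
 \int_{X_0}\varphi^\epsilon_\alpha\,\chi,
\]
and the limit is finite exactly in the first case. The same holds for
$\beta$. Integrating \eqref{eq:jump} against $\chi$ shows that two charts
which overlap on $X_0$ fall under the same case. As $X_0$ is connected,
all $\varphi^\epsilon_\alpha$ are psh. It also shows that
\begin{equation}\label{eq:limit}
 \varphi^\epsilon_\alpha=\varphi^\epsilon_\beta
 +\epsilon\re h_{\alpha\beta}
 \qquad\text{on }U_{\alpha\beta}\cap X_0
\end{equation}
almost everywhere, and hence everywhere, since both sides are psh.

Now use both signs. By \eqref{eq:limit}, the sums
$\varphi^+_\alpha+\varphi^-_\alpha$ glue to a psh function on $X_0$,
which is constant by the maximum principle. Thus $\varphi^+_\alpha$ and
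$-\varphi^+_\alpha$ are both psh. So $\varphi^+_\alpha$ is pluriharmonic
on a ball, and equals $\re f_\alpha$ with $f_\alpha$ holomorphic. By
\eqref{eq:limit}, the holomorphic function
$h_{\alpha\beta}-f_\alpha+f_\beta$ on $U_{\alpha\beta}\cap X_0$ has zero
real part. It is therefore locally constant.
\end{proof}

\subsection{Propagation where the obstruction vanishes}

The next lemma is the only place where we pass from sections on some
fibers to sections on others.

\begin{lemma}\label{lem:propagate}
Let $s\in\Delta$ be an accumulation point of $S_k(c)$ with $o(c)_s=0$.
Then $S_k(c)$ contains a neighborhood of $s$.
\end{lemma}

\begin{proof}
Choose a disc $D\ni s$ and a line bundle $\cL$ on $\cX_D$ with
$c_1(\cL)=c$. Put
\[
 W:=\{(t,v)\in D\times G:(\cL\otimes F_v)|_{X_t}\text{ is $k$-large}\}.
\]
By Theorem~\ref{thm:grauert} for $\cX_D\times G\to D\times G$, this is an
intersection of closed analytic sets, one for each $m\ge1$. Hence it is
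closed and analytic. The projection $p:W\to D$ takes values in $S_k(c)$.

Take $t_\nu\in S_k(c)\setminus\{s\}$ tending to $s$. For large $\nu$ the
parameter $t_\nu$ is regular by Lemma~\ref{lem:regular}, so
\eqref{eq:twist} gives $v_\nu\in T$ with $(t_\nu,v_\nu)\in W$. Since $T$
is compact, we may assume that these points converge to some
$(s,v)\in W$. The irreducible components of $W$ are locally finite, so
one of them, $W'$, contains infinitely many of these points and hence
their limit. Then $p$ is nonconstant on $W'$. By Theorem~\ref{thm:open},
$p(W')$ is an open set containing $s$.
\end{proof}

\subsection{Removal of the torsion}

We now apply the two-sign lemma to logarithms of sections.

\begin{prop}\label{prop:descent}
Suppose that $S_k(c)$ contains a punctured neighborhood of $s\in\Delta$.
Then $o(c)_s=0$.
\end{prop}

\begin{proof}
After an automorphism of $\Delta$ we have $s=0$. By
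Lemma~\ref{lem:torsion} there is a least $N\ge0$ with $t^No(c)_0=0$.
Assume that $N\ge1$.

On some open cover of a neighborhood of $X_0$, the class $c$ is
represented by an integral \v Cech cocycle $(c_{\alpha\beta\gamma})$, and
there is a holomorphic cochain $h=(h_{\alpha\beta})$ with
\begin{equation}\label{eq:cochain}
 (\delta h)_{\alpha\beta\gamma}=2\pi i\,t^Nc_{\alpha\beta\gamma}.
\end{equation}
About each point of $X_0$ choose a product chart that is relatively
compact in a member of this cover. Finitely many of the half-size charts
cover $X_0$, and by properness they cover $\cX_D$ for a small disc $D$
about $0$. Restricting the cochains, we may thus assume that the cover is
an adapted cover of $\cX_D$ and that the $h_{\alpha\beta}$ are bounded.
We also take $D$ so small that every $t\in D\setminus\{0\}$ is regular
and lies in $S_k(c)$.

For such $t$, by \eqref{eq:cochain}, the functions
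$\exp(t^{-N}h_{\alpha\beta})$ are the transition functions of a line
bundle $L_t$ on $X_t$ with $c_1(L_t)=c$. By \eqref{eq:twist}, there is
$v\in T$ such that $L_t\otimes F_v|_{X_t}$ is $k$-large, and so has a
nonzero section. Use flat unitary frames of $F_v$ on the balls
$U_\alpha\cap X_t$. The section is then given by holomorphic functions
$\sigma_{\alpha,t}\not\equiv0$ with
\[
 |\sigma_{\alpha,t}|
 =\bigl|\exp(t^{-N}h_{\alpha\beta})\bigr|\,|\sigma_{\beta,t}|.
\]
Because $N\ge1$, for each $\epsilon=\pm1$ there is a ray from $0$ on which
$t^N=\epsilon|t|^N$. On that ray the psh functions
$\varphi_{\alpha,t}:=|t|^N\log|\sigma_{\alpha,t}|$ satisfy
\eqref{eq:jump}.

By \eqref{eq:cochain}, $h|_{X_0}$ is a cocycle. Lemma~\ref{lem:two-signs}
says that its class $\xi\in H^1(X_0,\cO)$ comes from
$H^1(X_0,\C)=H^1(\cX_D,\C)$. In particular, $\xi$ is the restriction of a
class in $H^1(\cX_D,\cO)$. It is therefore killed by the connecting map
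$H^1(X_0,\cO)\to H^2(\cX_D,\cO)$ of \eqref{eq:fiber}. By definition, that
map sends $\xi$ to
\[
 [t^{-1}\delta h]=2\pi i\,t^{N-1}o(c)|_{\cX_D}.
\]
Hence $t^{N-1}o(c)_0=0$, which contradicts the choice of $N$.
\end{proof}

\subsection{The dichotomy and the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $A_k$ is uncountable. By Lemma~\ref{lem:siegel}, it is the
union of the sets $S_k(c)$ over the countable group $H^2(\cX,\Z)$. So
$S:=S_k(c)$ is uncountable for some $c$. Let $E$ be the closed discrete
set of Lemma~\ref{lem:torsion}.

The accumulation points of $S$ in the connected open set
$\Delta\setminus E$ form a relatively closed subset, which is nonempty
because $S\setminus E$ is uncountable. By Lemma~\ref{lem:propagate}, this
subset is open and contained in $S$. Hence $\Delta\setminus E\subset S$.
In particular, $S$ contains a punctured neighborhood of every point of
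$\Delta$, and Proposition~\ref{prop:descent} gives $E=\varnothing$.
Therefore $S=\Delta$, and $A_k=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_{\mathrm{gen}}:=\min_{t\in\Delta}a(X_t)$ and
$\Sigma:=A_{a_{\mathrm{gen}}+1}$. Then $\Sigma\ne\Delta$, so $\Sigma$ is
countable by Theorem~\ref{thm:dichotomy}. Off $\Sigma$ we have
$a(X_t)=a_{\mathrm{gen}}$. No punctured disc is contained in $\Sigma$,
which gives \eqref{eq:inf}.
\end{proof}

\section{Scope and necessity of the hypothesis}\label{s:scope}

The hypothesis on the fibers enters only through \eqref{eq:twist}, which
is used twice. In Lemma~\ref{lem:propagate} it keeps the twists in a
compact set. In Proposition~\ref{prop:descent} it ensures that they do
not change the absolute values of the transition functions.

It cannot be omitted. A.~Fujiki--M.~Pontecorvo \cite{FP10} constructed a
family of class VII surfaces over the disc with $a(X_0)=0$ and $a(X_t)=1$
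for $t\ne0$, so that $A_1=\Delta\setminus\{0\}$. These surfaces have
$b_1=1$, and no parameter is regular.

On the way to Theorem~\ref{thm:main}, Rao also proves that the
irreducible components of the relative divisor space are proper over
$\Delta$ \cite[Proposition~3.5]{Rao}. Our argument does not pass through
that statement, and we have not reproved it.

\end{document}
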